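# Cliques of filling rays on infinite-type surfaces: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rays disjoint from a filling ray on an infinite-type surface form a compact subset $K$ of a circle, and those that are themselves filling form a subset $F\subset K$. For every orientable infinite-type surface with an isolated puncture, we determine exactly which pairs $(K,F)$ occur. The answer depends only on twice the genus plus the number of infinite-type ends. We also prove that every 2-filling ray is disjoint from an approachable ray, and we construct a 2-filling ray that crosses every proper geodesic. This answers four of the open questions listed by Chen and Rasmussen, one of which is due to He and Rafi.

## 1. Introduction

Let $S$ be a connected orientable surface of infinite type, without boundary, with an isolated puncture $p$. Give $S$ a complete hyperbolic metric of the first kind. A *ray* is a complete geodesic starting at $p$. The rays are parametrized by the *conical circle* $C$. Two geodesics *cross* if they meet transversally.

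A simple ray is a *loop* if it ends at $p$, *short* if it converges to another end, and *long* if it is not proper. As in [CR1], a simple ray $\gamma$ is *filling* if it crosses every loop and every short ray. Its *clique* $K(\gamma)\subset C$ is the set of simple rays not crossing $\gamma$. Let $F(\gamma)\subset K(\gamma)$ consist of the filling rays in the clique.

If $F(\gamma)=K(\gamma)$, then $\gamma$ is *high-filling*. These cliques are the points of the Gromov boundary of the loop graph [BW1, BW2]. Otherwise $\gamma$ is *2-filling*.

### Previous results

Let $\Omega$ be the plane minus a Cantor set, with $p$ the point at infinity.

* Chen and Rasmussen [CR1] proved that $\Omega$ carries continuum many mapping class group orbits of 2-filling rays. For every $n\geq1$, they constructed cliques on $\Omega$ with $n$ filling rays and one non-filling ray. On a surface with $2n$ non-planar ends, they constructed a clique with $n$ rays of each kind.
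* They later showed that every $S$ carries an infinite clique of 2-filling rays [CR2].
* High-filling cliques can have any finite size [BW2]. On $\Omega$, Bavard [B] constructed one that is a Cantor set.

Question (2) of [CR1, §15] asks whether there is any restriction on the clique of a 2-filling ray, and whether a clique on $\Omega$ can contain more than one non-filling ray.

### New results

Let $g$ be the genus of $S$, and let $E'$ be the set of ends that are not isolated punctures. Define the cardinal
$$
b(S)=\begin{cases}2g+|E'|&\text{if } g<\infty,\\ 2^{\aleph_0}&\text{if } g=\infty.\end{cases}
$$
For $F\subset K\subset S^1$, a *block* is a nonempty intersection of $K$ with a component of $S^1\setminus F$.

**Theorem A.** *Let $F\subset K\subset S^1$. There are a filling ray $\gamma$ on $S$ and an orientation-preserving homeomorphism $S^1\to C$ taking $(K,F)$ to $(K(\gamma),F(\gamma))$ if and only if*

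1. *$K$ is compact and nowhere dense,*
2. *$F$ is a nonempty $G_\delta$ set, and*
3. *there are at most $b(S)$ blocks.*

**Corollary.**

(a) *On $\Omega$, and on every $S$ of infinite genus, every pair satisfying (1) and (2) occurs.*

(b) *A clique in which $n$ filling rays alternate with $n$ non-filling rays exists on $S$ if and only if $n\le b(S)$.*

(c) *On every $S$, every nonempty compact nowhere dense set occurs as a high-filling clique.*

(d) *Every $S$ carries continuum many $\mathrm{MCG}(S;p)$-orbits of 2-filling rays.*

*Proof.* Only (d) needs comment. Given positive integers $a_1,a_2,\dots$, let $K_n\subset(\frac1{n+2},\frac1{n+1})$ be a Cantor set followed by $a_n$ isolated points. Put $F=\bigcup K_n$ and $K=F\cup\{0\}$ in $\mathbb R/\mathbb Z$. This pair has one block, and its oriented homeomorphism type determines $(a_n)$. That type is invariant under mapping classes. ∎

A long ray is *approachable* if it is a limit of loops disjoint from it. It is *two-side approachable* if it is such a limit from both sides.

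**Theorem B.** *Every 2-filling ray on $S$ is disjoint from an approachable long ray. If its clique contains exactly one non-filling ray, that ray is two-side approachable.*

This answers Question (6) of [CR1, §15]. It was known for finite cliques on $\Omega$ [CR1, Theorem 7.2].

**Theorem C.** *There is a 2-filling ray on $\Omega$ that crosses every closed geodesic and every proper bi-infinite geodesic, simple or not. In particular, its limit set has no proper leaf.*

This gives negative answers to Questions (3) and (4) of [CR1, §15]. The latter, due to He and Rafi, asks whether a ray crossing all proper geodesics must be high-filling.

Sections 2 and 3 prove Theorem B and the necessity in Theorem A. Sections 4–6 prove sufficiency, and Section 7 proves Theorem C.

## 2. The structure of a clique

Write $S=\mathbb H/G$ in the upper half-plane, with $\infty$ a lift of $p$ whose stabilizer is generated by $z\mapsto z+1$. Then $C=\mathbb R/\mathbb Z$. We use the same letter for a ray and for the real endpoint of a chosen vertical lift.

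The orbit $G\infty$ is dense in $\partial\mathbb H$. Crossing is an open condition. Non-vertical lifts of a simple geodesic have Euclidean diameter at most $1$.

For a simple ray $\sigma$, let $\omega(\sigma)$ be the set of unoriented geodesics in $\mathbb H$ that are limits of sequences of distinct lifts of $\sigma$. It is closed and $G$-invariant.

**Lemma 2.1** (compare [CR1, Remark 4.6]). *Let $\sigma$ be a simple ray that is not a loop. Let $\beta$ be a possibly non-simple ray that ends at $p$ and does not cross $\sigma$. Then each of the intervals $(\sigma,\beta]$ and $[\beta,\sigma)$ of $C$ contains a loop not crossing $\sigma$.*

*Proof.* The ray $\beta$ starts outside the lamination $\overline\sigma$ and therefore stays outside it. Take the union of $\beta$ with a small cusp sector between its two ends, choosing the sector that misses $\sigma$. A thin regular neighborhood of this union has one noncompact boundary component $\ell$.

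The topological loop $\ell$ is simple, with $\sigma$ on one side and $\beta$ on the other. It is essential, since a monogon cannot contain a complete geodesic. Straightening its two orientations gives the required loops. ∎

Until the end of Section 3, fix a filling ray $\gamma$. Let $K$ be the closed set of all rays not crossing $\gamma$, and let $\tilde K\subset\mathbb R$ be its preimage. By Lemma 2.1, $\tilde K$ misses $G\infty$, so $K$ is nowhere dense.

A *gap* is a component $J$ of $\mathbb R\setminus\tilde K$, or its image in $C$. Let $L_J$ be the geodesic joining its endpoints. Parts (a) and (b) below are essentially known; see [CR1, Lemmas 2.1 and 2.2].

**Lemma 2.2.**

(a) *The rays in $K$ are simple and pairwise disjoint. Thus $K=K(\gamma)$, and all its members are long.*

(b) *A ray $\sigma\in K$ is filling if and only if it crosses all loops, if and only if $L_J\in\omega(\sigma)$ for every gap $J$.*

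(c) *If a geodesic in $\mathbb H$ crosses no lift of $\gamma$ and has one endpoint in $\tilde K$, then its other endpoint lies in $\tilde K\cup\{\infty\}$.*

(d) *Let $\sigma\in\tilde K$ and $\varepsilon>0$. Suppose a closed $G$-invariant set $\Lambda$ of geodesics contains $L_J$ for every gap $J$ meeting $(\sigma,\sigma+\varepsilon)$. Then $\omega(\sigma)\subset\Lambda$. The same holds with $(\sigma-\varepsilon,\sigma)$.*

*Proof.* (a) Consider the complement of the closure of the lifts of $\gamma$. Let $U$ be the component containing the high points of the strip over $(\gamma,\gamma+1)$. It is the interior of the convex hull of $\{\infty\}\cup(\tilde K\cap[\gamma,\gamma+1])$.

The only point of $G\infty$ in its ideal boundary is $\infty$. Hence $U$ has trivial stabilizer and embeds in $S$. Every ray of $K\setminus\{\gamma\}$ has a vertical lift in $U$, which proves (a).

(b) The sides $L_J$ of $U$ belong to the closure of the set of lifts of $\gamma$. They are not themselves lifts, since they have no endpoint in $G\infty$. So they lie in $\omega(\gamma)$.

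This, and the pairwise disjointness in (a), used only that $\gamma$ crosses all loops. If $\sigma\in K$ also crosses all loops, pairwise disjointness for both rays shows that they determine the same set $K$. Hence every $L_J$ lies in $\omega(\sigma)$. This in turn implies that $\sigma$ crosses every ray outside $K$, so $\sigma$ is filling.

(c) We first show that distinct lifts of $\gamma$ have distinct terminal points. Otherwise a nontrivial element of $G$ fixes such a point. Since $\gamma$ is long, it then spirals onto a closed geodesic. By (b), each $L_J$ is the axis of an element of $G$. Such an element preserves the adjacent translate of $U$, a contradiction.

Now suppose the other endpoint $\eta$ of the given geodesic lies in a gap $J$. Lifts of $\gamma$ close to $L_J$ have both endpoints in $\overline J$, because they cross no vertical lift of a ray in $K$. At most two of them have an endpoint in $\partial J$. So one has both endpoints in $J$, on opposite sides of $\eta$. It crosses the given geodesic, a contradiction.

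(d) Assume $\sigma\in[\gamma,\gamma+1)$, with vertical lift $\tilde\sigma$. Let distinct lifts $g_n\tilde\sigma$ converge to $m$, and choose $y_n\in\tilde\sigma$ with $g_ny_n$ converging to a point of $m$. The $y_n$ leave every compact set and do not go up the cusp, so $y_n\to\sigma$.

The sets $g_nU$ are disjoint. By area, they cannot all contain half-balls of a fixed radius centered at the points $g_ny_n$. So, along a subsequence, there are sides $L_{J_n}$ of $U$ to the right of $\tilde\sigma$ whose distance from $y_n$ tends to $0$.

For large $n$, the gap $J_n$ meets $(\sigma,\sigma+\varepsilon)$. Since $L_{J_n}$ does not cross $\tilde\sigma$, we have $g_nL_{J_n}\to m$. Thus $m\in\Lambda$. The other side is symmetric. ∎

In particular, by (d), if $L_J\in\Lambda$ then $\omega(\sigma)\subset\Lambda$ for both endpoints $\sigma$ of $J$.

### Proof of Theorem B

As in [CR1, §7], we extract loops from lifts of $\gamma$ converging to some $L_J$.

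Let $\tau\in K$ be non-filling. Let $\mathcal J$ be the nonempty set of gaps $J\subset(\tau,\tau+1)$ with $L_J\notin\omega(\tau)$, and put
$$\sigma=\inf\bigcup\mathcal J\in\tilde K.$$
Either $\sigma=\tau$, or Lemma 2.2(d) applies on the left of $\sigma$. In both cases $\omega(\sigma)\subset\omega(\tau)$. Thus $L_J\notin\omega(\sigma)$ for all $J\in\mathcal J$, and $\sigma$ is non-filling.

In the complement of the closure of the lifts of $\sigma$, let $W$ be the component containing the high points over $(\sigma,\sigma+1)$. Let $H$ be its stabilizer. The region $W$ contains a vertical lift $\tilde\gamma$ of $\gamma$. It also contains $L_J$ for $J\in\mathcal J$: this geodesic is not a leaf of the lifted lamination, and no leaf crosses a side of the ideal triangle spanned by $L_J$ and $\infty$.

Fix $J\in\mathcal J$ and distinct lifts $g_n\tilde\gamma\to L_J$. For large $n$ they meet $W$, so $g_n\in H$. For $y\in L_J$, the points $g_n^{-1}y$ tend to the terminal point of $\tilde\gamma$. That point therefore lies in the limit set of $H$.

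The closed invariant set $\overline{H\infty}$ has more than one point, so it contains the limit set. It therefore contains both endpoints of $\tilde\gamma$, both endpoints of $g_n\tilde\gamma$ for large $n$, and both endpoints of $J$.

It follows that $\sigma\in\overline{H\infty}$. The points of $H\infty\setminus\{\infty\}$ lie in $(\sigma,\sigma+1)$ and represent rays that end at $p$ and do not cross $\sigma$. By Lemma 2.1, $\sigma$ is approachable from the right.

If $\tau$ is the only non-filling ray, then $\sigma=\tau$. The symmetric argument gives approachability from the left. ∎

## 3. Necessity in Theorem A

Condition (1) was proved above. Condition (2) follows from Lemma 2.2(b), since there are countably many loops. Condition (3) is vacuous in infinite genus.

So assume $g<\infty$. By the classification of surfaces [R], write
$$S=X\setminus(E\cup\{p\}),$$
where $X$ is closed of genus $g$, and $E\subset X\setminus\{p\}$ is infinite, compact and totally disconnected. Then $E'$ is the set of non-isolated points of $E$. Put $F=F(\gamma)$.

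**Lemma 3.1.** *Every $\tau\in K\setminus F$ accumulates in $X$ at a point of $E'$.*

*Proof.* Otherwise $\tau$ lies in a finite-area subsurface with geodesic boundary. In such a surface, the non-closed boundary leaves of a complementary region of a lamination form finite cycles, with consecutive leaves asymptotic [CEG, Chapter I.4].

Apply this to $\overline\tau$ and the lifted complementary region $W$ containing the high points over $(\tau,\tau+1)$. Follow the chain of sides of $W$ starting with the vertical lift ending at $\tau$. After finitely many steps we reach a vertex in $G\infty$.

No side crosses a lift of $\gamma$. By Lemma 2.2(c) and induction, all vertices up to the first one in $G\infty$ lie in $\tilde K\cup\{\infty\}$. That last vertex is therefore $\infty$. So $W$ is a finite ideal polygon with vertices in $\tilde K\cup\{\infty\}$. Then $\tau$ crosses every ray outside $K$ and is filling, a contradiction. ∎

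**Lemma 3.2.** *Let $\tau_1,\dots,\tau_k$ lie in distinct blocks, and let $\tau_i$ accumulate at $z_i\in E'$. If some $L_J$ lies in no $\omega(\tau_i)$, then*
$$k\le 2g+|\{z_1,\dots,z_k\}|.$$

*Proof.* A small ball centered on the projection of $L_J$ misses all the $\tau_i$. Every ray of $F$ enters this ball, by Lemma 2.2(b).

The $\tau_i$ cut a neighborhood of $p$ into $k$ sectors, and a ray of $F$ starts in each. Choose one such ray per sector. Let $\Theta$ be the union of the ball and the initial segments of these rays up to the ball. It is connected, meets every sector, and misses the $\tau_i$.

Choose disjoint closed discs around the distinct points $z_i$, missing $\Theta\cup\{p\}$. Stop each $\tau_i$ when it first reaches one of the discs, and collapse each disc to a point. We obtain a connected graph in a closed surface of genus $g$. It has $k$ edges and at most $1+|\{z_i\}|$ vertices.

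Every complementary region contains a sector at $p$, so $\Theta$ shows that the complement is connected. The graph's first homology mod $2$ therefore injects into that of the surface. This gives the inequality. ∎

**Lemma 3.3.** *If there are at least $k$ blocks, with $k$ finite, then there are rays $\tau_1,\dots,\tau_k$ in distinct blocks and a gap $J$ such that $L_J$ lies in no $\omega(\tau_i)$.*

*Proof.* Choose distinct blocks $B_1,\dots,B_k$ and put
$$\Lambda_i=\bigcap_{\sigma\in B_i}\omega(\sigma).$$
No $\Lambda_i$ contains all the $L_J$. If some $L_J$ lies in no $\Lambda_i$, we are done. So assume every $L_J$ lies in some $\Lambda_i$. By Lemma 2.2(d), both endpoints of every gap are then non-filling.

Suppose $F$ is infinite. There is a gap between any two points of $F$, so infinitely many blocks contain endpoints of gaps. For some $i$, we can therefore find $k$ gaps with endpoints in distinct blocks and with their geodesics in $\Lambda_i$. Their left endpoints $\tau_j$ satisfy $\omega(\tau_j)\subset\Lambda_i$, and we are done.

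Suppose $F$ is finite. Choose $\Lambda_i$ maximal under inclusion among $\Lambda_1,\dots,\Lambda_k$. Let $I$ be the component of $C\setminus F$ containing $B_i$, and let $J\subset I$ be a gap. An endpoint $\sigma$ of $J$ lies in $B_i$. If $L_J\in\Lambda_j$, then
$$\Lambda_i\subset\omega(\sigma)\subset\Lambda_j,$$
so $\Lambda_i=\Lambda_j$. Thus $L_J\in\Lambda_i$ for every gap in $I$.

An endpoint $\gamma'$ of $I$ is filling, and Lemma 2.2(d) gives $\omega(\gamma')\subset\Lambda_i$. So $\Lambda_i$ contains every $L_J$, a contradiction. ∎

If $E'$ is finite, these three lemmas give (3). If $E'$ is uncountable, it has cardinality $2^{\aleph_0}$ and (3) is vacuous.

Finally, suppose $E'$ is countably infinite. For each block choose a ray $\tau$ in it, an accumulation point $z\in E'$ of $\tau$, and a gap $J$ with $L_J\notin\omega(\tau)$. There are countably many pairs $(z,J)$. By Lemma 3.2, each is chosen for at most $2g+1$ blocks. So there are countably many blocks, proving (3).

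## 4. Tools for the constructions

We continue to write $S=X\setminus(E\cup\{p\})$. We use the standard facts that $E$ does not separate connected open subsets of $X$, that curves can be pushed off $E$, and that points of $E$ are accessible from $S$. Also, $E$ can be covered by finitely many arbitrarily small disjoint closed discs, each meeting $E$ and having boundary in $S$. We call such discs *pockets*. When subsurfaces are straightened, a pocket containing just one point of $E$ becomes a cusp.

An *arc* is an embedded arc in $X$ from $p$ to a point of $E$, with interior in $S$. Arcs and topological loops are drawn radially near $p$. A *star* is a finite family of arcs meeting only at $p$. Its arcs straighten to distinct, disjoint short rays, whose cyclic order in $C$ is their cyclic order at $p$. We use the same name for an arc and its ray. Homeomorphisms act on geodesics by straightening.

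A *petal* is a closed disc $T\subset X$ that is a sector near $p\in\partial T$ and satisfies $\partial T\cap E=\emptyset$.

### Pseudo-Anosov maps

Let $Y\subset S$ be a finite-type subsurface with geodesic boundary. Let $\varphi$ be supported on $Y$ and pseudo-Anosov there, with attracting and repelling laminations $\lambda^+$ and $\lambda^-$. These are compact, have no closed or isolated leaves, and have all half-leaves dense. We use two standard facts of Nielsen–Thurston theory [CB, FLP].

**(P1)** A complete geodesic meeting $\operatorname{int}Y$ either crosses $\lambda^\pm$ or is asymptotic to a half-leaf of $\lambda^\pm$. In particular, it crosses $\lambda^\pm$ if it is closed or proper.

**(P2)** Let $\alpha$ be a simple geodesic, closed or proper, meeting $\operatorname{int}Y$. Every lifted leaf of $\lambda^\pm$ is a limit, as $n\to\infty$, of lifts of $\varphi^{\pm n}(\alpha)$.

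Fact (P1) expresses that the complementary regions in $Y$ are ideal polygons, once-punctured ideal polygons and crowns. Fact (P2) is the convergence of iterated essential curves and arcs.

### Fans and twisting

For consecutive arcs $a,b$ of a star, let $V(a,b)$ be the projection of the geodesic joining the endpoints of a lift of the interval $[a,b]$. It is simple and proper.

Fix a loop $\kappa$. A *fan* consists of four consecutive arcs $b_1,b_2,b_3,b_4$ of a star such that $V(b_2,b_3)$ crosses $\kappa$. Its *interval* is $[b_1,b_4]\subset C$. It is *$s$-fine* if this interval has length less than $1/s$ and every ray in it crosses $\kappa$ at least $s$ times.

A geodesic *spans* a compact interval of $C$ if it has a non-vertical lift whose endpoints strictly enclose a lift of that interval. It then crosses every ray in the interval.

Suppose an essential simple closed curve meets each of several consecutive arcs exactly once, while running across their sector near $p$. Then its geodesic spans their interval. Indeed, their lifts from $\infty$ all cross the same lift of the curve exactly once.

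**Lemma 4.1.** *Let $c$ be a separating simple closed curve that is disjoint from some arc. Suppose it meets each arc of a fan exactly once, while running across the fan's sector near $p$. Let $J_1,\dots,J_m$ be compact intervals spanned by $c$, and let $s\ge1$. For all large $n$, the image of the fan under the Dehn twist power $\mathrm{tw}_c^n$ is an $s$-fine fan, and every ray in its interval spans every $J_i$.*

*Proof.* The hypotheses make $c$ essential and non-peripheral. Exactly one lift $\tilde c$ separates $\infty$ from the lifted endpoints of the fan. On these endpoints the twist acts as a deck translation along $\tilde c$. So the twisted intervals converge to an endpoint $\sigma$ of $\tilde c$.

The ray $\sigma$ spirals onto $c$. Every lift of $c$ is therefore a limit of lifts of $\sigma$, and $\sigma$ spans every $J_i$.

The geodesic $V(b_2,b_3)$ is disjoint from $c$, so the twist fixes it and the twisted quadruple is a fan. Moreover, $V(b_2,b_3)$ lies on the side of $c$ away from $p$. Since $\kappa$ crosses it, $\kappa$ crosses $c$. Hence $\sigma$ crosses $\kappa$ infinitely often. The conclusions follow by openness. ∎

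## 5. Sufficiency in finite genus

Let $(K,F)$ satisfy (1)–(3), and put $N=K\setminus F$. If $E$ is uncountable, let $E_0\subset E$ be a Cantor set. Otherwise put $E_0=E$.

We approximate the desired rays by finite stars. At each stage, selected arcs are twisted so that they cross all rays outside the previous intervals. The remaining arcs keep avoiding certain fixed loops.

### 5.1 Configurations

A *partition* of $K$ is given by finitely many disjoint closed intervals covering $K$, each meeting $K$. Their intersections with $K$ are its *pieces*. A refinement is given by subintervals, and its pieces are *children* of the pieces containing them. By (1), every partition has refinements of arbitrarily small mesh.

A *configuration* for a partition $\mathcal P$ consists of the following data.

* A star with endpoints in $E_0$, consisting of one fan for each piece, in the cyclic order of the pieces. Write $I(P)$ for the interval of the fan of $P$.
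* Finitely many extra arcs, called *corridors*, ending in $E'$. Each starts between the two middle arcs of a fan, with at most one per fan. They meet the star only at $p$. They meet each other only at $p$ and possibly at common terminal points.

We require:

**(C1)** The union $\Gamma$ of the star and the corridors does not separate $X$.

**(C2)** If corridors end at $z$, each wedge into which they cut a small neighborhood of $z$ contains points of $E_0$ arbitrarily close to $z$.

By (C1), we can add an arc starting in any sector at $p$ and ending at any point of $E\setminus\Gamma$. Doing so preserves (C1) and (C2).

A *run* $R$ is a single piece or a proper cyclic interval of pieces. Let $\Gamma(R)$ be the union of its fans, its corridors, and a small sector at $p$ from its first arc to its last.

A *shield* for $R$ is an essential simple topological loop in $S$, based at $p$, that meets $\Gamma(R)$ only at $p$ when the sector is small enough. Every run has a shield: draw an extra arc starting outside its sector, and take the boundary of a thin petal around that arc.

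A run is *supplied* if it contains a corridor or an arc ending at a non-isolated point of $E_0$.

### 5.2 The inductive step

**Proposition 5.1.** *Suppose we are given:*

* *a configuration for $\mathcal P$, a refinement $\mathcal P'$, a subset $\mathcal U\subset\mathcal P'$, and $s\ge1$;*
* *for each corridor, a designated child of its piece that is not in $\mathcal U$;*
* *finitely many pairs $(R,\ell)$, where $R$ is a supplied run and $\ell$ is a shield for it, with any two of the runs nested or disjoint.*

*Then there is a configuration for $\mathcal P'$, with its corridors in the designated children, such that:*

(i) *every new fan is $s$-fine, and $I(P')\subset\operatorname{int}I(P)$ whenever $P'$ is a child of $P$;*

(ii) *for $P'\in\mathcal U$, every ray in $I(P')$ crosses every ray outside $\bigcup_{P\in\mathcal P}I(P)$;*

(iii) *for each given $(R,\ell)$, the loop $\ell$ shields every run that is a subinterval of the children of $R$ and has no member in $\mathcal U$.*

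*Proof.* **Step 1: add arcs.** Let $P$ have fan $d^-,b,b',d^+$ and $k$ children. Add arcs ending at unused points of $E_0$, so that the arcs of $P$ are, in order,
$$d^-,\quad e^-,\quad 4k\text{ inner arcs},\quad e^+,\quad d^+.$$
Divide the inner arcs into consecutive quadruples, one per child. Arrange that $b,b'$ is the middle pair of one quadruple. If $P$ has a corridor, this is to be the quadruple of the designated child.

We claim that each new arc can be drawn disjoint from the shields of all given runs containing $P$. If there is no such run, use (C1). Otherwise let $R$ be the smallest one.

From the starting sector of the new arc, follow the boundary of a thin neighborhood of the current graph toward the nearest corridor or arc that supplies $R$. This path goes around the free ends of any intervening arcs of $R$, and then enters a small wedge at the end of the supplying arc or corridor. It stays close to $\Gamma(R)$, so it misses the shields in question. The wedge contains unused points of $E_0$, which proves the claim. All the given shields thus remain shields.

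**Step 2: turn the quadruples into fine fans.** For each $P$ in turn, choose a thin petal $T$ around its inner arcs and their sector at $p$. Apart from $p$, it is to miss the other arcs, the corridors of other pieces, all terminal points of corridors, and the shields of runs containing $P$.

Let $c_T\subset\operatorname{int}T$ be a closed curve parallel to $\partial T$, crossing each inner arc once near $p$. Cover $E\cap T$ by pockets inside $c_T$ that miss $\kappa$ and separate the endpoints of the inner arcs. Let $Y$ be the subsurface between $c_T$ and these pockets. It is a sphere with at least five holes, so it supports a pseudo-Anosov map $\varphi$ fixing the pockets pointwise.

Since $\kappa$ crosses $V(b,b')$ and misses the pockets, it meets the interior of the straightened $Y$. By (P1), it crosses $\lambda^+$. The geodesic $V$ of each middle pair also meets $\operatorname{int}Y$. By (P2), a high power of $\varphi$ turns every quadruple into a fan. By Lemma 4.1, a high power of $\mathrm{tw}_{c_T}$ then makes all these fans $s$-fine.

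Apply both homeomorphisms to the corridor of $P$ as well. They are supported in $\operatorname{int}T$, so they preserve (C1), (C2), the order at $p$, and the shield conditions.

**Step 3: twist the fans in $\mathcal U$.** This step adapts Bavard's idea [B] of making rays follow the boundary of a neighborhood of the preceding stage.

Let $Z$ be the union of all the arcs $e^\pm$, all corridors, and the fans of children not in $\mathcal U$. Let $Z'$ be the union of the remaining arcs.

Take a thin regular neighborhood $M$ of $Z$ in $X$. Its boundary runs once across each sector of $Z$ near $p$, and meets each arc of $Z'$ only there, exactly once. By (C1), $X\setminus(M\cup Z')$ is connected. We can therefore attach bands to $M$ in this complement, away from the sector crossings, until its boundary is connected. Push this boundary off $E$ and call it $c$. It is a separating curve disjoint from $Z$.

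If $Q$ follows $P$ in $\mathcal P$, then $d_P^+$ and $d_Q^-$ lie in one sector of $Z$. Hence $c$ spans $[d_P^+,d_Q^-]$. These intervals cover the complement of $\bigcup I(P)$. Each fan in $\mathcal U$ also lies in one sector of $Z$, so Lemma 4.1 applies to it.

Discard the arcs $d^\pm$ and apply a high power of $\mathrm{tw}_c$. This fixes $Z$, which gives (iii). Lemma 4.1 gives (ii) and the fineness of the twisted fans. Every child of $P$ still lies between $e_P^-$ and $e_P^+$, which gives (i). Finally, discard the arcs $e^\pm$. ∎

### 5.3 Passing to the limit

We will choose successively finer partitions $\mathcal P_0,\mathcal P_1,\dots$ with mesh tending to $0$. The configuration for $\mathcal P_s$ will come from Proposition 5.1, with parameter $s$ and a set $\mathcal U_s\subset\mathcal P_s$. Write $P_s(x)$ for the piece containing $x$. We will ensure:

**(F)** If $x\in F$, then $P_s(x)\in\mathcal U_s$ for infinitely many $s$.

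**(N)** If $x\in N$, then a single loop shields $P_s(x)$ for all large $s$.

These properties suffice. Define $h:K\to C$ by
$$\{h(x)\}=\bigcap_s I(P_s(x)).$$
By (i), $h$ is continuous, injective and preserves cyclic order. So it extends to an orientation-preserving homeomorphism of circles. Moreover,
$$h(K)=\bigcap_s\bigcup_{P\in\mathcal P_s}I(P).$$

The rays $h(x)$ are limits of arcs of the successive stars, so they are simple and pairwise disjoint. Each crosses $\kappa$ infinitely often, so each is long.

For $x\in F$, properties (F) and (ii) show that $h(x)$ crosses every ray outside $h(K)$. Hence it is filling, with clique exactly $h(K)$. For $x\in N$, the ray $h(x)$ does not cross the straightened loop provided by (N), so it is non-filling.

It remains to arrange (F) and (N). In both cases below, we choose $\kappa$ after drawing the initial star. We take it to separate the endpoints of the two middle arcs of every initial quadruple, so that these quadruples are fans.

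### 5.4 The case of uncountable $E$

Use no corridors. Since $E_0$ is a Cantor set, every piece is a supplied run. Choose any sequence of partitions as above and any initial configuration.

By (2), write $N=\bigcup_{n\ge0}N_n$ with each $N_n$ compact. For $P\in\mathcal P_s$, put
$$\nu_s(P)=\min\big(\{s\}\cup\{n:P\cap N_n\neq\emptyset\}\big).$$
Put a child $P'\in\mathcal P_s$ of $P$ in $\mathcal U_s$ exactly when $\nu_s(P')>\nu_{s-1}(P)$.

Keep one shield for each piece. By (iii), a child outside $\mathcal U_s$ inherits its parent's shield. Give each child in $\mathcal U_s$ a new one.

The sequence $\nu_s(P_s(x))$ is nondecreasing. It tends to infinity for $x\in F$ and is eventually constant for $x\in N$. This proves (F) and (N).

### 5.5 The case of countable $E$

By (3), the blocks form a finite (possibly empty) or countable list $B_1,B_2,\dots$. Fix $x_0\in F$ and $x_i\in B_i$. Write $B_i$ as an increasing union of compact sets $A_{i,s}$, $s\ge0$, containing $x_i$. Choose each $A_{i,s}$ to be the intersection of $K$ with a closed interval, possibly a point, that misses $F$.

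If there are finitely many blocks, call all of them *active* at every stage. Otherwise the active blocks at stage $s$ are $B_1,\dots,B_s$. Choose $\mathcal P_s$ fine enough that:

* (a) each piece meets at most one $A_{i,s}$ with $B_i$ active at stage $s$;
* (b) a piece meeting such an $A_{i,s}$ contains neither $x_0$ nor a point of $\overline{B_i}\setminus B_i$.

This is possible because $\overline{B_i}\setminus B_i$ has at most two points. Each active block $B_i$ will have a corridor in the fan of $P_s(x_i)$.

**The initial configuration.** If no block is active at stage $0$, start without corridors. Otherwise there are $k$ blocks, with $k$ finite and $k\le2g+|E'|$. Put $m=\min(k,2g+1)$.

There is a nonseparating graph in $X$ consisting of $m$ edges from $p$ to another vertex $z$. To obtain one, identify opposite sides of a $(4g+2)$-gon and keep $m$ of the resulting edges.

Embed a copy of $E$ with a non-isolated point at $z$, with all other points off the graph, and with points accumulating at $z$ in every wedge. This is possible because the complement of a non-isolated point in $E$ is a disjoint union of nonempty compact open sets converging to that point. These sets can be placed in small disjoint discs distributed among the wedges. By the classification of surfaces, we may take this copy to be $E$.

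Add $k-m$ corridors to distinct other points of $E'$. The resulting $k$ corridors satisfy (C1) and (C2). Assign them to the blocks in cyclic order, and add a star for $\mathcal P_0$ using (C1).

**The induction.** For $j\le s$ and $B_i$ active at stage $j$, let $R_{i,j}^s$ be the run of pieces of $\mathcal P_s$ meeting $A_{i,j}$. It contains the corridor of $B_i$, so it is supplied. By (a), these runs are pairwise nested or disjoint.

At stage $j$, choose a shield $\ell_{i,j}$ for $R_{i,j}^j$. We keep this same loop as a shield for $R_{i,j}^s$ at all later stages.

To do so, let $\mathcal U_{s+1}$ consist of the pieces of $\mathcal P_{s+1}$ that miss every $A_{i,s}$ with $B_i$ active at stage $s$. Apply Proposition 5.1 to all the pairs $(R^s_{i,j},\ell_{i,j})$, passing each corridor to the child containing $x_i$. By (iii), the shields persist.

If a new block becomes active, then $E'$ is infinite by (3). Add its corridor, ending at an unused point of $E'$. By (a), this changes none of the runs already shielded. Now choose the shields $\ell_{i,s+1}$.

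Property (N) holds because every point of $N$ lies in some $A_{i,j}$ with $B_i$ active at stage $j$.

Suppose (F) fails at $x\in F$. For all large $s$, the piece $P_{s+1}(x)$ then meets some $A_{i_s,s}$ with $B_{i_s}$ active at stage $s$. Since it contains $P_{s+2}(x)$, it also meets $A_{i_{s+1},s+1}$. By (a), $i_s$ is eventually a constant $i$. Thus $x\in\overline{B_i}\setminus B_i$, contradicting (b).

This completes the proof of Theorem A in finite genus.

## 6. Sufficiency in infinite genus

Realize $(K,F)$ on $\Omega$ by Section 5. We transfer this clique to $S$.

Choose a pair of pants $Y_0\subset S$ with cusp $p$, two boundary curves, and connected complement. Obtain $Y_{n+1}$ from $Y_n$ by attaching a pair of pants along each boundary curve, keeping the complement connected. Infinite genus makes this possible: use a neighborhood of the boundary curve, a nonseparating curve in the complement, and an arc joining them.

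Take all boundaries geodesic. Then $Y=\bigcup Y_n$ is open in $S$ and homeomorphic to $\Omega$.

Let $\tilde Y$ be the component of its preimage adjacent to $\infty$, and let $G_0$ be its stabilizer. The set $\tilde Y$ is open and convex, and is disjoint from its translates by $G\setminus G_0$. Every vertical geodesic ending at a point $\xi\in\overline{G_0\infty}$ lies in $\tilde Y$, because it lies inside the ideal quadrilateral with vertices $\infty,\xi-1,\xi,\xi+1$.

An orientation-preserving homeomorphism $Y\to\Omega$ identifies $G_0$ with the Fuchsian group of $\Omega$. It identifies the two orbits of $\infty$ equivariantly. This identification preserves cyclic order, as can be checked in the finite-type surfaces $Y_n$. Since the orbit for $\Omega$ is dense, it extends to a continuous, monotone, equivariant surjection
$$q:\partial\tilde S\longrightarrow\partial\tilde\Omega.$$

**Claim.** *If $\xi$ is the endpoint of a long ray on $\Omega$, then $q^{-1}(\xi)$ is a single point, and the corresponding ray on $S$ is not proper.*

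The ray returns infinitely often to a compact set, so $\xi$ is a conical limit point. That is, there are distinct $g_n\in G_0$ and points $\alpha\ne\beta$ such that $g_n\xi\to\alpha$ and $g_n\eta\to\beta$ for all $\eta\ne\xi$.

The action on $\tilde S$ is discrete. After passing to a subsequence, there are therefore $a,b\in\partial\tilde S$ such that $g_nx\to a$ for every $x\neq b$. Equivariance gives $q(a)=\beta$. A point of $q^{-1}(\xi)$ other than $b$ would force $g_n\xi\to\beta$. Hence $q^{-1}(\xi)=\{b\}$.

Also, $g_n\infty\to a$, while $g_nb$ accumulates only in $q^{-1}(\alpha)$, which misses $a$. So distinct lifts of the ray to $b$ accumulate in $\tilde S$. This proves the claim.

Thus $q$ identifies $K$, preserving cyclic order, with a compact set $\hat K$ of non-proper rays on $S$. Consider lifts of these rays and of loops coming from $\Omega$. For lifts in $\tilde Y$, crossing is determined by the cyclic order of endpoints, and $q$ is injective on those endpoints. Lifts in different translates of $\tilde Y$ are disjoint. So the rays of $\hat K$ are simple and pairwise disjoint, and each one corresponding to a point of $N$ misses a loop.

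For $\gamma\in F$, lifts of $\gamma$ converge to every $L_J$. Since $q$ has singleton fibers over the endpoints of $J$, the corresponding lifts on $S$ converge to the geodesic over the gap $q^{-1}(J)$. The transferred ray therefore crosses every ray outside $\hat K$. It is filling, with clique $\hat K$. This finishes the proof of Theorem A. ∎

## 7. Proof of Theorem C

Now $X$ is the sphere and $E$ is a Cantor set. Fix a loop $\kappa$; it divides $E$ into two parts. The *core* of a petal is the closed geodesic parallel to its boundary on the inside. Call a petal *rich* if its core crosses $\kappa$. A petal is rich if it meets both parts of $E$ and does not contain all of $E$.

Choose a compact exhaustion $(Q_n)$ of $\Omega$ and enumerate the closed geodesics. Let $\mathcal A_n$ consist of

* the first $n$ closed geodesics, and
* all complete geodesics that meet $Q_n$ and have a lift crossing fewer than $n$ lifts of $\kappa$.

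This family is represented by a compact set of unit tangent vectors. A proper bi-infinite geodesic crosses $\kappa$ only finitely often. Hence every closed or proper geodesic belongs to some $\mathcal A_n$.

We construct arcs $a_n$, open intervals $O_n\ni a_n$ in $C$, and rich petals $T_n$ meeting $a_n$ only at $p$. For $n\geq1$, we require
$$T_n\subset T_{n-1},\qquad \overline{O_n}\subset O_{n-1},\qquad |O_n|<1/n,$$
and that every ray in $O_n$ cross every member of $\mathcal A_n$.

Start with a rich petal $T_0$ containing neither part of $E$ entirely, any arc $a_0$ outside it, and any $O_0\ni a_0$. Suppose stage $n-1$ is complete, and write $T=T_{n-1}$.

**Step 1: choose subsurfaces.** Take two arcs $f^-,f^+$ that run parallel to $a_{n-1}$ and separate only in a tiny disc around its endpoint. They miss $T$, and $[f^-,f^+]\subset O_{n-1}$ if the disc is small enough. Choose a rich petal $T^*$ starting between them and meeting $T\cup f^-\cup f^+$ only at $p$. Every arc in $T^*$ lies in $O_{n-1}$.

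Cover $E$ by pockets missing $\kappa$, $\partial T$ and $\partial T^*$, with at least three in each of $T$ and $T^*$. At least one pocket lies outside both. Let $\Sigma$ be the straightened complement of the pockets. Take them small enough that $\operatorname{int}\Sigma$ contains $Q_n$ and the first $n$ closed geodesics.

The cores of $T$ and $T^*$ cut off subsurfaces $Y$ and $Y^*$ of $\Sigma$. By richness, $\kappa$ meets the interiors of both.

Choose subpetals $R\subset T$ and $R^*\subset T^*$, each containing exactly two pockets and missing the others. Let $D$ be the straightening of a disc neighborhood of $R\cup R^*$ in $X$. Its boundary $\delta$ crosses each of the cores of $T$ and $T^*$ twice.

The part of $D$ outside these two cores is a once-punctured quadrilateral, which contains no complete geodesic. So every complete geodesic in $D$ that meets $\operatorname{int}\Sigma$ meets $\operatorname{int}Y$ or $\operatorname{int}Y^*$.

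**Step 2: move $D$ so that it contains no member of $\mathcal A_n$.** Let $\varphi$ be a product of pseudo-Anosov maps on $Y$ and $Y^*$, represented by a homeomorphism supported inside $T\cup T^*$. By (P1), $\delta$ crosses both repelling laminations, so neither lies in $D$.

Let $\beta\subset D$ be a complete geodesic meeting $\operatorname{int}\Sigma$. Its closure contains neither repelling lamination, so by (P1) it crosses one of them. A lift of $\beta$ then crosses infinitely many lifted leaves. By (P2), it crosses at least $n$ lifts of $\varphi^{-k}(\kappa)$ for all large $k$. The same holds uniformly for nearby geodesics.

Every complete geodesic meeting $\operatorname{int}\Sigma$ meets a fixed compact subset of $\operatorname{int}\Sigma$, namely the complement of small boundary collars and a cusp neighborhood. By compactness, for all large $k$:

> (∗) Every complete geodesic in $\varphi^k(D)$ that meets $\operatorname{int}\Sigma$ has a lift crossing at least $n$ lifts of $\kappa$.

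If one of the first $n$ closed geodesics lies in some $\varphi^k(D)$, it meets $\operatorname{int}Y\cup\operatorname{int}Y^*$. By (P1) and (P2), it then crosses $\varphi^k(\delta)$ for all large $k$.

Thus, for large $k$, no member of $\mathcal A_n$ lies in $\varphi^k(D)$. Replace $R,R^*,D,\delta$ by their images under such a $\varphi^k$. By (∗), $R$ is rich and $\delta$ crosses $\kappa$. Put $T_n=R$.

**Step 3: cross all of $\mathcal A_n$.** The subsurface $Y'=\Sigma\setminus\operatorname{int}D$ is a sphere with at least four holes. Let $\psi$ be pseudo-Anosov on $Y'$, represented so that it fixes $R\cup R^*$ pointwise. Let $\lambda$ be its attracting lamination. Since $\kappa$ crosses $\delta$, it crosses $\lambda$ by (P1).

Every $\beta\in\mathcal A_n$ meets $\operatorname{int}\Sigma$ and is not contained in $D$, so it meets $\operatorname{int}Y'$. If it were asymptotic to a half-leaf of $\lambda$, it would be non-closed and would cross $\kappa$ infinitely often. This is excluded by the definition of $\mathcal A_n$. By (P1), $\beta$ crosses $\lambda$.

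Choose two disjoint arcs in $R^*$. Choose an arc $a$ starting between them, disjoint from them and from $R$, and ending in a pocket outside $D$. Its geodesic meets $\operatorname{int}Y'$. By (P2) and compactness of $\mathcal A_n$, the arc $a_n=\psi^k(a)$ crosses every member of $\mathcal A_n$ for large $k$.

This arc misses $T_n$ and remains between the two chosen arcs of $R^*$. So it lies in $O_{n-1}$. By compactness again, a small enough interval $O_n$ around it has all the required properties.

**The limit.** The rays $a_n$ converge to a simple ray $\gamma\in\bigcap O_n$. It crosses every closed or proper geodesic, and in particular it is filling.

Choose an arc in each $T_n$, and let $\tau$ be an accumulation point of these arcs in $C$. It is a simple ray that crosses neither $\gamma$ nor the straightened loop $\partial T_0$. Thus $K(\gamma)$ contains a non-filling ray, and $\gamma$ is 2-filling.

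Finally, $\gamma$ crosses no leaf of its own limit set, so no such leaf is proper. ∎

## References

Statement numbers for [CR1] refer to its arXiv version.

[B] J. Bavard, *An infinite clique of high-filling rays in the plane minus a Cantor set*, arXiv:2106.01962.

[BW1] J. Bavard and A. Walker, *The Gromov boundary of the ray graph*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1608.04475.

[BW2] J. Bavard and A. Walker, *Two simultaneous actions of big mapping class groups*, Trans. Amer. Math. Soc. 376 (2023); arXiv:1806.10272.

[CB] A. Casson and S. Bleiler, *Automorphisms of Surfaces after Nielsen and Thurston*, Cambridge University Press, 1988.

[CEG] R. Canary, D. Epstein and P. Green, *Notes on notes of Thurston*, in London Math. Soc. Lecture Note Series 111, Cambridge University Press, 1987.

[CR1] L. Chen and A. J. Rasmussen, *Laminations and 2-filling rays on infinite type surfaces*, Ann. Inst. Fourier 73 (2023), 2305–2369; arXiv:2010.06029.

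[CR2] L. Chen and A. J. Rasmussen, *Irrational rotations and 2-filling rays*, arXiv:2403.00097.

[FLP] A. Fathi, F. Laudenbach and V. Poénaru, *Travaux de Thurston sur les surfaces*, Astérisque 66–67, 1979.

[R] I. Richards, *On the classification of noncompact surfaces*, Trans. Amer. Math. Soc. 106 (1963), 259–269.
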